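\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amstext,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Ell}{\mathrm{Ell}_\infty}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Oka principle for singular targets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Oka principle asserts that approximation and interpolation problems for holomorphic maps from Stein manifolds into a given target have only topological obstructions. Gromov raised the problem of developing the theory for singular targets. L\"ark\"ang and L\'arusson found that interpolation fails for most affine toric varieties.

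We determine all reduced complex spaces that satisfy the parametric Oka principle. They are the locally irreducible spaces whose normalisation is an Oka manifold. In particular, a normal space with Gromov's property $\Ell$ is smooth. Even without parameters, the Oka principle fails for every singular normal space that is compact, two-dimensional, or has an isolated singular point. On the other hand, the failure cannot be detected by sources of bounded dimension. For each $n$, the Oka principle with approximation holds for maps from $n$-dimensional Stein manifolds into every complete intersection cone whose singular locus has sufficiently large codimension relative to the degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
A complex manifold $Y$ is Oka if every holomorphic map to $Y$ from a neighbourhood of a compact convex set in $\C^n$ is a uniform limit on that set of entire maps. Building on the work of Gromov \cite{Gromov1989}, Forstneri\v c \cite{Forstneric2009} proved that maps from Stein spaces into such a manifold satisfy the Oka principle in its strongest form, with approximation, interpolation, and continuous parameters.\footnote{See the monograph \cite{Forstneric2017} for an account of the theory.} The class of Oka manifolds is now known to be very large. For instance, An, Du, Guo, Wang, and Xie have shown that it contains all rationally connected projective manifolds \cite{ADGWX2026}.

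Much less is known about singular targets. Gromov's formulation of the Oka principle, which he called $\Ell$ \cite[\S 3.1]{Gromov1989}, makes sense for them, and he suggested $\C^2/\{\pm1\}$ as a possible singular example. The first results are due to L\"ark\"ang and L\'arusson \cite{LL2016}. They proved an extension theorem for maps into affine toric varieties under cohomological hypotheses. They also showed that if such a variety contains the origin and has singular normalisation, then some holomorphic map into it from a smooth surface in $\C^4$ extends to $\C^4$ continuously but not holomorphically. Uchimoto \cite{Uchimoto2026} has recently strengthened their positive results for normal affine toric varieties and found a further obstruction to simultaneous approximation and interpolation for $\C^2/\{\pm1\}$. Both papers rely on factoring a map into monomials, so they are confined to the toric case. Their counterexamples prescribe a map on a submanifold, whereas in Gromov's property the data are holomorphic on an open set.

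Here we consider arbitrary reduced complex spaces as targets. We take the sources, and the subvarieties along which we interpolate, to be smooth. (With singular subvarieties, interpolation fails for the trivial reason that a holomorphic retract of a manifold is smooth.) In brief, we prove the following.
\begin{itemize}
\item  No singular normal space satisfies the parametric Oka principle. For large classes of spaces, the Oka principle already fails without parameters.
\item  For every $n$, there are many singular normal spaces that satisfy the Oka principle with approximation for all sources of dimension at most $n$.
\end{itemize}

To be precise, let $Y$ be a reduced complex space, always assumed connected and second countable. In the following definitions, $X$ is an arbitrary Stein manifold, $K$ is a holomorphically convex compact subset of $X$, and $S$ is a closed submanifold of $X$.

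We say that $Y$ has the \textit{approximation property} if every continuous map $f:X\to Y$ that is holomorphic near $K$ can be approximated uniformly on $K$ by holomorphic maps $F:X\to Y$. It has the \textit{interpolation property} if every continuous map $f:X\to Y$ that is holomorphic on $S$ agrees on $S$ with a holomorphic map $F:X\to Y$. We speak of the \textit{Oka property} with approximation or with interpolation if, in addition, $F$ can be joined to $f$ by a homotopy that stays arbitrarily close to $f$ on $K$ or is fixed on $S$, respectively.

Next, let $f_p:X\to Y$ be a continuous family of maps, parametrised by a finite polyhedron $P$. The \textit{parametric interpolation property} says that if each $f_p$ is holomorphic on $S$, then there is a continuous family of holomorphic maps $F_p:X\to Y$ with $F_p=f_p$ on $S$. The \textit{pointed parametric approximation property} says that if the maps $f_p$ are holomorphic on a fixed neighbourhood of $K$, and $x_0\in K$, then they can be approximated uniformly on $P\times K$ by continuous families of holomorphic maps $F_p:X\to Y$ with $F_p(x_0)=f_p(x_0)$. No homotopy is required in these two properties.

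We have four main theorems.

\begin{theorem}  \label{t:parametric}
For a reduced complex space $Y$, the following are equivalent.
\begin{enumerate}
\item[(a)]  $Y$ has the parametric interpolation property.
\item[(b)]  $Y$ has the pointed parametric approximation property.
\item[(c)]  $Y$ is locally irreducible and its normalisation is an Oka manifold.
\end{enumerate}
\end{theorem}

When (c) holds, $Y$ and its normalisation receive the same continuous and holomorphic maps from manifolds, so Forstneri\v c's theorem gives all the usual forms of the Oka principle for smooth sources. On the other hand, $\Ell$ asks for approximation and jet interpolation with polyhedral parameters, so it implies (b). Therefore \textit{every normal $\Ell$ space is smooth}.

When the singular locus is compact or discrete, the parameters are not needed.

\begin{theorem}  \label{t:basic}
Let $Y$ be a normal complex space whose singular locus has a compact connected component. Then $Y$ has neither the Oka property with approximation nor the Oka property with interpolation.
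\end{theorem}

Both theorems depend on a local obstruction that involves neither parameters nor homotopies. Recall that the \textit{link} of an irreducible component of the singular locus is the link of a transverse slice at a general point of the component. If the component has codimension $q$, then its link is a closed oriented manifold of real dimension $2q-1$.

\begin{theorem}  \label{t:local}
Let $Y$ be a normal complex space with the approximation property or the interpolation property. Let $L$ be the link of an irreducible component of codimension $q$ of the singular locus of $Y$. Then $H^{2i}(L,\Q)\neq 0$ for some $i$ with $0<2i<q$.
\end{theorem}

Thus the following spaces have neither property, whatever their global geometry.
\begin{itemize}
\item  Normal spaces whose singular locus has codimension $2$, in particular all singular normal surfaces, including $\C^2/\{\pm1\}$.
\item  Singular normal spaces that are rational homology manifolds, in particular singular spaces with quotient singularities.
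\item  Normal local complete intersections whose singular locus has a component of even codimension $q$. (Here the link is $(q-2)$-connected \cite{Hamm1971}.)
\end{itemize}

The counterexamples in \cite{LL2016} live on a fixed surface, while ours use sources whose dimension grows with that of $Y$. For approximation this is unavoidable, because of the following Oka principle.

\begin{theorem}  \label{t:positive}
Let $Y\subset\C^N$ be the common zero set of homogeneous polynomials $E_1,\ldots,E_r$ of degrees $e_1,\ldots,e_r\geq 2$, and let $\delta=\sum(e_j-1)$. Let $\Sigma$ be the set of points of $Y$ at which $dE_1,\ldots,dE_r$ are linearly dependent. Suppose that
\[ \operatorname{codim}_{\C^N}\Sigma\geq 3\,(n+1)!\,(\delta+1)^{n+1}. \]
\begin{enumerate}
\item[(a)]  Let $K$ be a holomorphically convex compact subset of a Stein manifold of dimension at most $n$. Every holomorphic map from a neighbourhood of $K$ to $Y$ can be approximated uniformly on $K$ by holomorphic maps from neighbourhoods of $K$ to $Y\setminus\Sigma$.
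\item[(b)]  $Y$ has the Oka property with approximation for all Stein manifolds of dimension at most $n$.
\end{enumerate}
\end{theorem}

Under these hypotheses, $Y$ is a normal complete intersection with singular locus $\Sigma\ni 0$. For example, $Y$ can be the cone over any smooth hypersurface of degree $e\geq 2$ in at least $3\,(n+1)!\,e^{n+1}$ variables. Part (a) is not a transversality theorem. Every holomorphic vector field on such a cone vanishes at the vertex, so the map has to be moved by other means. The statement is akin to the irreducibility of jet schemes and their higher-dimensional analogues \cite{Mustata2001, Yuen2006}.

For contractible targets, the homotopy in Theorem \ref{t:basic} comes for free. This extends the negative result of L\"ark\"ang and L\'arusson to all normal cones over projective manifolds.

\begin{corollary}  \label{c:contractible}
A contractible normal complex space with an isolated singular point has neither the approximation property nor the interpolation property.
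\end{corollary}

One question is left open. We do not know whether the properties without parameters force a normal space to be smooth in the cases not covered by Theorems \ref{t:basic} and \ref{t:local}.

The idea that the obstruction should be the cohomology class of an analytic cycle in the source comes from \cite{LL2016}, where the cycles are divisors. In general one needs cycles of higher codimension, and the problem is to find cycles that survive every perturbation of the map. We obtain them from smooth germs of maximal dimension transverse to the singular locus (Lemma \ref{l:stable} and Theorem \ref{t:key}). The proof of Theorem \ref{t:positive} is independent of the others. It combines the Tsen--Lang theorem with Lech's inequality for multiplicities.

\section{Proofs}
\label{sec:proofs}

\noindent
We will use some standard facts without further comment. A reduced complex space can be triangulated compatibly with a given subvariety, so it is an absolute neighbourhood retract. Hence a map that is sufficiently close to a continuous map $f:X\to Y$ on a neighbourhood of a compact set agrees, near that set, with a map $X\to Y$ joined to $f$ by a small homotopy. We refer to this as \textit{patching}. A compact subset of $\R^N\subset\C^N$ is polynomially convex. It has arbitrarily small polynomially convex compact neighbourhoods and arbitrarily small strongly pseudoconvex neighbourhoods with smooth boundary. By the Morrey--Grauert embedding theorem, a continuous map from an open subset of $\R^N$ to a real analytic manifold can be approximated by real analytic maps, in the $C^1$ sense where it is smooth. A real analytic map from an open subset of $\R^N$ to a complex manifold extends holomorphically to a neighbourhood in $\C^N$.

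The first lemma is L\'arusson's argument from \cite{Larusson2005}, also used in \cite{LL2016}.

\begin{lemma}  \label{l:interpolation}
The interpolation property implies the approximation property. The Oka property with interpolation implies the Oka property with approximation. The parametric interpolation property implies the pointed parametric approximation property.
\end{lemma}

\begin{proof}
Let $\Omega$ be a Stein Runge neighbourhood of $K$ on which $f$ is holomorphic, and let $\phi:\Omega\to\C^m$ be a proper holomorphic embedding. The graph $S$ of $\phi$ is a closed submanifold of $X\times\C^m$, on which the map $(x,z)\mapsto f(x)$ is holomorphic. Let $H:X\times\C^m\to Y$ be a holomorphic map that agrees with it on $S$. Approximate $\phi$ on $K$ by a holomorphic map $\psi:X\to\C^m$ and set $F(x)=H(x,\psi(x))$. The same substitution applies to homotopies and to families, and we can arrange that $\psi(x_0)=\phi(x_0)$.
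\end{proof}

Until further notice, $Y$ is a normal space of dimension $d$ with singular locus $\Sigma\neq\varnothing$. Fix a resolution $\pi:\tilde Y\to Y$ that is biholomorphic over $Y_\reg=Y\setminus\Sigma$. Fix an irreducible component of $\Sigma$, with dimension $s$, codimension $q=d-s\geq 2$, and link $L$.

Near a general point of the component, embed $Y$ in $\C^s\times\C^m$ so that $\Sigma$ becomes $\C^s\times\{0\}$. Let $U$ be the intersection of $Y$ with $T\times B$, where $B\subset\C^m$ is a small ball centred at $0$ and $T\subset\C^s$ is a much smaller ball. We call the fibres of the projection $\rho:U\to T$ \textit{slices}. By Whitney's conditions and Thom's isotopy lemma \cite[Part I, Chapter 1]{GM1988}, $\rho$ is a submersion on $U\setminus\Sigma$, and $U$ is homeomorphic over $T$ to the product of $T$ and the open cone over $L$, with $\Sigma$ corresponding to the vertex. By normality, $L$ is connected. Replacing $T$ by a smaller ball consisting of regular values of $\rho\circ\pi$, we may also assume that $\tilde U=\pi^{-1}(U)$ is a smooth fibre bundle over $T$ whose fibres resolve the slices.

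By Cartan's Theorem A, after shrinking $U$, there are holomorphic vector fields $v_1,\ldots,v_k$ on $T\times B$ that are tangent to $U$, vanish on $\Sigma$, and span the tangent bundle of $U\setminus\Sigma$. We choose them so that $v_1,\ldots,v_{k'}$ are tangent to the fibres of $T\times B\to T$ and span the tangent bundles of the slices off $\Sigma$. Let $\Theta_w$ be the composition of the flows of $v_1,\ldots,v_k$ for times $w_1,\ldots,w_k$. It is defined on any given compact set when $w\in\C^k$ is small. It preserves $U$ and $U\setminus\Sigma$ and fixes $\Sigma$ pointwise.

By a \textit{$c$-disc} we mean a closed ball in $\C^c$ or a holomorphically embedded copy of one. Let $G$ be a holomorphic map from a manifold to $U$ such that $G^{-1}(\Sigma)$ is a connected submanifold of codimension $c$. The restriction of $G$ to a small $c$-disc transverse to this submanifold defines a class
\[ [G]\in H_{2c}(U,U\setminus\Sigma;\Z)\cong\tilde H_{2c-1}(L,\Z). \]

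\begin{lemma}  \label{l:semipurity}
If $2c\leq q$, then $[G]=0$ in $H_{2c}(U,U\setminus\Sigma;\Q)$.
\end{lemma}

\begin{proof}
This is clear if $c=0$. Otherwise, let $D$ be the transverse disc. The closure of the graph of $\pi^{-1}\circ G$ over $D\setminus G^{-1}(\Sigma)$ is an analytic chain, which shows that the cycle $G\vert\partial D$ bounds in $\tilde U$. Now we invoke the semipurity theorem \cite{GM1982, Steenbrink1983}: the rational homology of the link of an isolated singularity of pure dimension $q$ injects into the rational homology of a resolution in degrees less than $q$. Applied to a slice, it shows that $H_{2c-1}(U\setminus\Sigma,\Q)\to H_{2c-1}(\tilde U,\Q)$ is injective.
\end{proof}

A \textit{transversal of dimension $c$} is a holomorphic map $\phi:T'\times D'\to U$, where $T'\subset T$ is an open ball and $D'\subset\C^c$ is an open ball centred at $0$, such that
\[ \rho(\phi(t,x))=t \quad\textrm{and}\quad \phi^{-1}(\Sigma)=T'\times\{0\}. \]
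Transversals of dimension $0$ exist. The germ of $\phi(t,\cdot)$ at $0$ is finite, so $c\leq q$. We call a transversal \textit{maximal} if no transversal has greater dimension.

Suppose that $c=q$. Then $\phi$ is a branched covering from a neighbourhood of $(t,0)$ onto a neighbourhood of its image, and the integer $[\phi]\in H_{2q-1}(L,\Z)=\Z$ is the number of sheets. We call it the \textit{degree} of $\phi$. If the degree were $1$, then $\phi$ would be biholomorphic at $(t,0)$ by normality, and $Y$ would be smooth at a point of $\Sigma$. Hence
\begin{equation}  \label{e:degree}
\textrm{every transversal of dimension $q$ has degree at least $2$.}
\end{equation}

The next lemma says that a maximal transversal cannot be pulled off the singular locus, even when there is no topological reason for this. We reduce to a finite-dimensional deformation space by Kuranishi's method. For formal arcs, a reduction of this kind is due to Grinberg and Kazhdan \cite{GK2000}.

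\begin{lemma}  \label{l:stable}
Let $\phi:T'\times D'\to U$ be a maximal transversal of dimension $c$, and let $D\subset D'$ be a $c$-disc centred at $0$. There is $t_1\in T'$ with the following property. If $u$ is a holomorphic map from a neighbourhood of $D$ into some slice, and $u$ is sufficiently close to $\phi(t_1,\cdot)$ on $D$, then $u(D)$ meets $\Sigma$.
\end{lemma}

\begin{proof}
Write $\phi(t,x)=(t,u_t(x))$ and fix $t_0\in T'$. Let $h=(h_1,\ldots,h_l)$ generate the ideal sheaf of $U$ near $(t_0,0)$. Evaluating $v_1,\ldots,v_{k'}$ and the derivative of $h$ in the $\C^m$-directions along $\phi(t_0,\cdot)$, we get a complex of sheaves
\[ \mathscr O^{k'}\stackrel{\alpha}{\longrightarrow}\mathscr O^m\stackrel{\beta}{\longrightarrow}\mathscr O^l \]
near $0\in\C^c$. It is exact away from $0$, so $\ker\beta/\im\alpha$ has finite length. By Douady's theorem \cite[\S 7]{Douady1966}, $0$ has an arbitrarily small compact polycylindrical neighbourhood $\Delta\subset D$ that is privileged for the sheaves $\ker\beta/\im\alpha$, $\coker\alpha$, $\im\beta$, and $\coker\beta$. Let $\mathscr B$ be the Banach algebra of continuous functions on $\Delta$ that are holomorphic in the interior. Then the operators $\alpha:\mathscr B^{k'}\to\mathscr B^m$ and $\beta:\mathscr B^m\to\mathscr B^l$ have complemented kernels and closed complemented images, and $\im\alpha$ has finite codimension in $\ker\beta$.

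Choose closed complements, so that $\mathscr B^{k'}=\ker\alpha\oplus\mathscr E$ and $\mathscr B^m=\im\alpha\oplus\mathscr G$. By the inverse function theorem, the map
\begin{equation}  \label{e:chart}
T'\times(u_{t_0}+\mathscr G)\times\mathscr E\to T'\times\mathscr B^m, \qquad (t,u,w)\mapsto\Theta_w(t,u),
\end{equation}
is biholomorphic near $(t_0,u_{t_0},0)$. Consider the germ at $(t_0,u_{t_0})$ of the set
\[ M=\{(t,u)\in T'\times(u_{t_0}+\mathscr G):h(t,u)=0\}. \]
The composition of its defining equation with a projection onto $\im\beta$ is a submersion whose differential has finite-dimensional kernel. Hence $M$ is an analytic subset of a finite-dimensional manifold. For $(t,u)\in M$, the zeros of $u$ lie close to $0$, so there are finitely many of them. By the proper mapping theorem, the set $M_1$ of those $(t,u)\in M$ for which $u$ has a zero is analytic. Let $M'$ be the closure of $M\setminus M_1$. It is a union of irreducible components of $M$.

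Suppose that the lemma is false. Then every $\phi(t,\cdot)$ is a uniform limit on $D$ of maps into slices that avoid $\Sigma$. Since the flows preserve $U$ and $\Sigma$, inverting \eqref{e:chart} shows that the image of $M'\cap M_1$ in $T'$ contains a neighbourhood of $t_0$. Take a resolution of $M'$ in which the preimage of $M_1$ is a hypersurface. By Sard's theorem, the hypersurface has a smooth point at which it is submersive over $T'$. There, $t$ and a local equation $\epsilon$ of the hypersurface are part of a system of coordinates. Fixing the remaining coordinates, we obtain a holomorphic map $\psi(t,\epsilon,x)$ into $U$ with $\rho\circ\psi=t$, such that $\psi^{-1}(\Sigma)$ lies in $\{\epsilon=0\}$ and is finite and surjective over an open set of values of $t$. Near a suitable point, $\psi^{-1}(\Sigma)$ is therefore a graph $\{\epsilon=0,\ x=\xi(t)\}$. Then
\[ (t,\epsilon,x)\mapsto\psi(t,\epsilon,\xi(t)+x) \]
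is a transversal of dimension $c+1$, contradicting maximality.
\end{proof}

Next we turn a homological relation in $Y$ into an approximation problem. Let $\Lambda$ denote $\Q$ or a finite quotient ring of $\Z$.

\begin{lemma}  \label{l:realisation}
Let $M_0$ be an open ball centred at $0$ in $\C^{s'}\times\C^c$, where $s'\geq 0$, and let $G:M_0\to U$ be a holomorphic map with $G^{-1}(\Sigma)=M_0\cap(\C^{s'}\times\{0\})$. Let $W$ be $U$ or $Y$, and suppose that $[G]=0$ in $H_{2c}(W,W\setminus\Sigma;\Lambda)$. Then there are a Stein domain $X\subset\C^N$, a compact set $K_0\subset X\cap\R^N$, a point $x_0\in K_0$, and a continuous map $f:X\to W$, holomorphic near $K_0$, with the following properties.
\begin{enumerate}
\item[(i)]  Near $x_0$ we have $f(z)=\Theta_{w(z)}(G(\mu(z)))$, where $w$ is holomorphic and small, and $\mu$ is a holomorphic submersion to $M_0$ with $G(\mu(x_0))\in\Sigma$. In particular, $f^{-1}(\Sigma)$ is a submanifold of codimension $c$ near $x_0$.
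\item[(ii)]  For every neighbourhood $K$ of $K_0$, a sufficiently small $c$-disc transverse to $f^{-1}(\Sigma)$ at $x_0$ represents $0$ in $H_{2c}(X,K\setminus f^{-1}(\Sigma);\Lambda)$.
\item[(iii)]  Suppose that $W=U$ and that $G=G_o$ belongs to a continuous family of holomorphic maps $G_p:M_0\to U$. For $p$ near $o$, there is a continuous family of maps $f_p:X\to U$, holomorphic on a fixed neighbourhood of $K_0$, such that $f_o=f$ and
\[ f_p(x_0)=\Theta_{a(p)}\,\Theta_{w(x_0)}\,G_p(\mu(x_0)), \]
where $a$ is continuous and $a(o)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subset\{0\}\times\C^c$ be a small $c$-disc centred at $0$. There are compact sets $C'\subset W\setminus\Sigma$ and $C\supset C'$ in $W$, containing $G(\partial D)$ and $G(D)$ respectively, such that $G\vert D$ represents $0$ in $H_{2c}(C,C';\Lambda)$. We may take $C$ to be connected. Choose a topological embedding $j:C\to\R^{N'}$. In $\R^N=\C^{s'+c}\times\R^{N'}\times\R$, form the mapping cylinder
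\[ \Pi=\{((1-\tau)x,\ \tau jG(x),\ \tau):x\in D,\ 0\leq\tau\leq 1\}\cup(\{0\}\times j(C)\times\{1\}). \]
Define $\Pi'$ in the same way from $\partial D$ and $C'$. Identify $D$ with the part of $\Pi$ where $\tau=0$, and set $K_0=D\cup\Pi'$. Then $D\cap\Pi'=\partial D$, and
\begin{equation}  \label{e:null}
[D]=0 \quad\textrm{in } H_{2c}(\Pi,\Pi';\Lambda).
\end{equation}
Let $\lambda(x,y,\tau)=x/(1-\tau)$. The natural projection $\Pi\to C$ extends to a continuous map $g$ from a neighbourhood of $\Pi$ in $\R^N$ to $W$, with $g=G\circ\lambda$ near $D$. Note that $g(\Pi')\subset Y_\reg$.

We want to make $g$ real analytic near $K_0$. To this end, we factor it through a manifold. Shrink $M_0$, let $M$ be the product of $M_0$ and a small ball in $\C^k$, and define $\Phi:M\to U$ by $\Phi(x,w)=\Theta_w(G(x))$. Write $\hat\lambda=(\lambda,0)$. Let $O$ be a thin tubular neighbourhood of the sphere $\partial D$ in $\R^N$. Then $\Phi$ is a submersion into $Y_\reg$ along $\hat\lambda(O)$, so $\hat\lambda^*\ker d\Phi$ is a complex vector bundle on $O$ of rank $b=\dim M-d$. Adding zero fields to $v_1,\ldots,v_k$, we may assume that $b\geq c$. Then the bundle is trivial, because $\pi_{2c-2}(\mathrm U(b))=0$. (If $c=0$, then $O$ is empty.) After shrinking $O$, there is thus a real analytic family of linear maps $J(z):\C^{\dim M}\to\C^b$, $z\in O$, that are isomorphisms on these kernels.

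Choose neighbourhoods $R_0$ of $D$ and $R_1$ of $\Pi'$ in $\R^N$ such that $g=G\circ\lambda$ on $R_0$, $g(R_1)\subset W\setminus\Sigma$, and $R_0\cap R_1\Subset O$. Over $R_0\cap R_1$, the map
\[ (z,\zeta)\mapsto\big(z,\ \Phi(\zeta),\ J(z)(\zeta-\hat\lambda(z))\big) \]
is a real analytic isomorphism from a neighbourhood of the graph of $\hat\lambda$ onto a neighbourhood of the graph of $(g,0)$. Use it to glue $R_0\times M$ to $R_1\times(W\setminus\Sigma)\times\C^b$. The result is a real analytic manifold $\mathscr M$, possibly not Hausdorff, with a projection to $R_0\cup R_1$, a continuous section $\sigma$ of the projection, and a map $\varepsilon:\mathscr M\to W$ with $\varepsilon\circ\sigma=g$. Pairs of distinct points of $\mathscr M$ that cannot be separated form a closed subset of $\mathscr M\times\mathscr M$. It is disjoint from the compact set $\sigma(K_0)\times\sigma(K_0)$, since the projection separates the points of $\sigma(K_0)$. Hence $\sigma(K_0)$ has a Hausdorff neighbourhood.

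Now approximate $\sigma$ near $K_0$ by a real analytic map $\sigma'$ into this neighbourhood, in the $C^1$ sense near $D$. The map $\varepsilon\circ\sigma'$ extends to a holomorphic map $f$ on a neighbourhood of $K_0$ in $\C^N$. We have $f(\Pi')\subset Y_\reg$, and $f=\Phi(\mu,w)$ near $D$, where $\mu$ and $w$ are holomorphic and $C^1$-close to $\lambda$ and $0$ along $\R^N$. Patching with $g\circ\operatorname{Re}$, we extend $f$ continuously to a Stein neighbourhood $X$ of $\Pi$.

Since $\lambda$ is a submersion, so is $\mu$. Since $\mu\vert D$ is $C^1$-close to the inclusion, $D$ meets the complex submanifold $f^{-1}(\Sigma)$ in a single point $x_0$, transversely and with positive sign. This proves (i). It also shows that $D$ has the same relative homology class as a small transverse $c$-disc at $x_0$, so (ii) follows from \eqref{e:null}.

For (iii) we use Forstneri\v c's method of gluing sprays. Near $D$, define $f'_p=\Theta_w(G_p\circ\mu)$, so that $f'_o=f$. Choose a small $\eta>0$, and then a thin strongly pseudoconvex neighbourhood $\Omega$ of $K_0$. Let $\Omega_0$ and $\Omega_1$ be the subsets of $\Omega$ where the distance to $D$ is less than $2\eta$ and greater than $\eta$ respectively, and let $\Omega_{01}$ be their intersection. Since $\overline\Omega_1$ is close to $\Pi'$, the map $a\mapsto\Theta_a(f(z))$ is a submersion at $0$ for $z\in\overline\Omega_1$. The kernel of its differential has a holomorphic complement, obtained by complexifying the orthogonal complement along $\R^N$. Applying the implicit function theorem in the direction of this complement, we find, for $p$ near $o$, holomorphic maps $\gamma_p$ from a fixed neighbourhood of $\overline\Omega_{01}\times\{0\}$ to $\C^k$, continuous in $p$, such that
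\[ \Theta_a(f'_p(z))=\Theta_{\gamma_p(z,a)}(f(z)), \qquad \gamma_o(z,a)=a. \]
Using bounded solutions of the $\bar\partial$-equation on $\Omega$, one obtains bounded linear operators $A_i:H^\infty(\Omega_{01})^k\to H^\infty(\Omega_i)^k$ with $A_1u-A_0u=u$ \cite[Lemma 4.6]{Forstneric2003}. By the contraction principle, the equation
\[ u=\gamma_p(\cdot,A_0u)-A_0u \]
has a small solution $u_p$ for $p$ near $o$, continuous in $p$, with $u_o=0$. The maps $\Theta_{A_0u_p}(f'_p)$ on $\Omega_0$ and $\Theta_{A_1u_p}(f)$ on $\Omega_1$ agree on $\Omega_{01}$ and define $f_p$ on $\Omega$. Finally, we patch $f_p$ with $f$.
\end{proof}

We will use (ii) in the following way. Fix a compact neighbourhood $K$ of $K_0$ and a $c$-disc $\Delta$ that represents $0$ in $H_{2c}(X,K\setminus f^{-1}(\Sigma);\Lambda)$. Its class already vanishes relative to a compact subset of $K\setminus f^{-1}(\Sigma)$. If a holomorphic map $F:X\to Y$ is sufficiently close to $f$ on $K$, then $F^{-1}(\Sigma)$ misses that compact subset. The union $Z$ of the irreducible components of $F^{-1}(\Sigma)$ of codimension $c$ is a closed analytic subset of all of $X$, so it has a class in $H^{2c}(X,X\setminus Z;\Z)$. Pairing this class with $\Delta$, we see that the intersection number satisfies
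\begin{equation}  \label{e:intersection}
Z\cdot\Delta=0 \quad\textrm{in }\Lambda.
\end{equation}

\begin{theorem}  \label{t:key}
Suppose that $Y$ has the approximation property. Let $\phi$ be a maximal transversal, of dimension $c$. Then $c<q$ and $[\phi]\neq 0$ in $H_{2c}(Y,Y_\reg;\Q)$.
\end{theorem}

\begin{proof}
Suppose that $[\phi]=0$ in $H_{2c}(Y,Y_\reg;\Lambda)$. Apply Lemma \ref{l:realisation} to a restriction $G$ of $\phi$, with $W=Y$. Let $K$ be a polynomially convex compact neighbourhood of $K_0$ near which $f$ is holomorphic. Write $\mu=(\mu_1,\mu_2)$, with values in $\C^s\times\C^c$. The flows fix $\Sigma$, so $\rho\circ f=\mu_1$ on $\{\mu_2=0\}$. Hence $t=\rho\circ f$ and $x=\mu_2$ are part of a system of coordinates $(t,x,x')$ on a small neighbourhood of $x_0$ in $K$. In these coordinates, $\psi=f(\cdot,\cdot,0)$ is a maximal transversal, and $[\psi]=[\phi]$ by (i). Choose a small $c$-disc $D$, take $t_1$ as in Lemma \ref{l:stable} applied to $\psi$, and let $\Delta=\{t_1\}\times D\times\{0\}$. By (ii), $\Delta$ represents $0$ in $H_{2c}(X,K\setminus f^{-1}(\Sigma);\Lambda)$.

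By the approximation property, there is a holomorphic map $F:X\to Y$ as close to $f$ on $K$ as we wish. Then $(\rho\circ F,x,x')$ is a system of coordinates near $\Delta$, close to the previous one. Let $\Delta_{t,x'}=\{t\}\times D\times\{x'\}$ in the new coordinates. For $(t,x')$ near $(t_1,0)$, the restriction of $F$ to $\Delta_{t,x'}$ maps into a slice and is close to $\psi(t_1,\cdot)$. Therefore $F^{-1}(\Sigma)$ misses the boundary of $\Delta_{t,x'}$ and, by the choice of $t_1$, meets its interior. Thus, near $\Delta$, the set $F^{-1}(\Sigma)$ is finite and surjective over a neighbourhood of $(t_1,0)$. Its part $Z$ of codimension $c$ is a branched covering of this neighbourhood with $\nu=Z\cdot\Delta\geq 1$ sheets. By \eqref{e:intersection}, $\nu=0$ in $\Lambda$. This is impossible for $\Lambda=\Q$, which proves the second assertion.

Now suppose that $c=q$, and let $\kappa\geq 2$ be the degree of $\phi$. The argument applies with $\Lambda=\Z/\kappa\Z$ and shows that $\kappa$ divides $\nu$. Near a general disc $\Delta_{t,x'}$, the set $F^{-1}(\Sigma)$ consists of $\nu$ disjoint graphs over the $(t,x')$-space. Along each graph, keeping $x'$ fixed and translating $x$, we obtain a transversal of dimension $q$ from $F$. The degrees of these $\nu$ transversals add up to the class of $F\vert\Delta_{t,x'}$ in $H_{2q}(U,U\setminus\Sigma;\Z)$, which is $[\psi]=\kappa$. By \eqref{e:degree}, $2\nu\leq\kappa$, a contradiction.
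\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Lemma \ref{l:interpolation}, $Y$ has the approximation property. Let $c$ be the dimension of a maximal transversal. By Theorem \ref{t:key} and Lemma \ref{l:semipurity}, $q/2<c<q$ and $H_{2c-1}(L,\Q)\neq 0$. By Poincar\'e duality, $H^{2i}(L,\Q)\neq 0$ for $i=q-c$.
\end{proof}

Now we prove Theorem \ref{t:basic}. The homotopy in the Oka property lets us split the cohomology of $Y$ off from that of its resolution, and this forces the class in Theorem \ref{t:key} to vanish.

\begin{proof}[Proof of Theorem \ref{t:basic}]
By Lemma \ref{l:interpolation}, it suffices to derive a contradiction from the Oka property with approximation. Let $\Sigma_0$ be a compact connected component of $\Sigma$. Take the irreducible component fixed above to be a component of $\Sigma_0$ of maximal dimension $s$. Cohomology is taken with rational coefficients. We will show that
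\begin{equation}  \label{e:vanishing}
H^j(Y,Y\setminus\Sigma_0)=0 \quad\textrm{for } j<2q.
\end{equation}
By excision, it follows that $[\phi]=0$ in $H_{2c}(Y,Y_\reg;\Q)$ for every transversal $\phi$ of dimension $c<q$, contrary to Theorem \ref{t:key}.

Let $V$ be a compact regular neighbourhood of $\Sigma_0$ with $V\cap\Sigma=\Sigma_0$. Then $\tilde V=\pi^{-1}(V)$ is a compact connected oriented manifold of real dimension $2d$ with boundary $\partial V$. We identify $H^*(V,\partial V)$ with $H^*(Y,Y\setminus\Sigma_0)$, and $H^*(\tilde V,\partial V)$ with $H^*(\tilde Y,\tilde Y\setminus\pi^{-1}(\Sigma_0))$.

Embed the polyhedron $V$ in some $\R^N$, and extend the inclusion $V\to Y$ continuously to a neighbourhood. Near $\partial V$, approximate it by a real analytic map to $Y_\reg$, complexify, and patch. We get a continuous map from a connected Stein neighbourhood $X$ of $V$ in $\C^N$ to $Y$, holomorphic near $\partial V$. The Oka property, applied with $K=\partial V$, gives a holomorphic map $F:X\to Y$ whose restriction $(V,\partial V)\to(Y,Y_\reg)$ is homotopic to the inclusion as a map of pairs.

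Resolve the closure of the graph of $\pi^{-1}\circ F$ over $F^{-1}(Y_\reg)$. This gives a proper modification $p:X'\to X$, with $X'$ smooth, and a holomorphic map $F':X'\to\tilde Y$ with $\pi\circ F'=F\circ p$. Let $p_*$ be the Gysin map in cohomology with supports, and define
\[ r:H^*(\tilde V,\partial V)\to H^*(V,\partial V), \qquad r(\theta)=(p_*F'^*\theta)\vert_{(V,\partial V)}. \]
Since $p$ has degree $1$, the projection formula gives
\[ r\circ\pi^*=\id, \qquad r(\pi^*\tau\cup\theta)=\tau\cup r(\theta) \]
for all $\tau\in H^*(V,\partial V)$. Thus $\pi^*$ is injective on $H^*(V,\partial V)$. Also, $r$ is injective in degree $2d$, because $H^{2d}(\tilde V,\partial V)=\Q$ and $H^{2d}(V,\partial V)\neq 0$.

Let $j<2q$, $\tau\in H^j(V,\partial V)$, and $\theta\in H^{2d-j}(\tilde V)$. Since $V$ retracts by deformation onto $\Sigma_0$ and $2d-j>2s$, we have $H^{2d-j}(V)=0$. The coboundary of $\theta\vert\partial V$ in $H^{2d-j+1}(V,\partial V)$ is annihilated by $\pi^*$, so it is zero. Hence $\theta\vert\partial V$ comes from $H^{2d-j}(V)$ and is zero, so $\theta$ lifts to a class $\theta'\in H^{2d-j}(\tilde V,\partial V)$. Now
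\[ r(\pi^*\tau\cup\theta)=r(\pi^*\tau\cup\theta')=\tau\cup r(\theta')=0, \]
because the last product depends only on $\tau$ and on the image of $r(\theta')$ in $H^{2d-j}(V)$. Therefore $\pi^*\tau\cup\theta=0$ for every $\theta$. By Lefschetz duality on $\tilde V$, $\pi^*\tau=0$, so $\tau=0$. This proves \eqref{e:vanishing}.
\end{proof}

For Theorem \ref{t:parametric} we use \eqref{e:intersection} in the opposite direction. Instead of giving a contradiction, it now forces the preimage of $\Sigma$ to have large codimension.

\begin{proof}[Proof of Theorem \ref{t:parametric}]
Here $Y$ is an arbitrary reduced space. By Lemma \ref{l:interpolation}, (a) implies (b). If $Y$ is locally irreducible, then its normalisation map is a homeomorphism. The lifting of a holomorphic map from a manifold is then continuous with analytic graph, and hence holomorphic. Thus each of (a) and (b) holds for $Y$ if and only if it holds for the normalisation. In particular, (c) implies (a) by Forstneri\v c's theorem \cite{Forstneric2009}.

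Assume (b). We first show that $Y$ is locally irreducible. If not, then some point $y$ has a neighbourhood $V$ with irreducible components $V_1,\ldots,V_l$, $l\geq 2$, all containing $y$. Choose a path $\gamma:[-1,1]\to V$ with $\gamma(0)=y$, such that $\gamma(p)\in V_1\cap Y_\reg$ for $p<0$ and $\gamma(p)\in V_2\cap Y_\reg$ for $p>0$. There is a continuous family of maps $\C\to Y$ equal to $\gamma(p)$ near $0$ and to $\gamma(1)$ near $1$. By (b) with $K=\{0,1\}$, there is a continuous family of holomorphic maps $F_p:\C\to Y$ with $F_p(0)=\gamma(p)$ and $F_p(1)\in Y_\reg$. Choose a disc $D$ centred at $0$ with $F_0(D)\subset V$. Some interior point $x_1$ of $D$ is mapped by $F_0$ to a smooth point of $Y$, say on $V_i$. For small $p$, $F_p$ maps $D$ into $V$ and a neighbourhood of $x_1$ into $V_i$, so $F_p(D)\subset V_i$. Then $\gamma(p)\in V_i$ for small $p$ of both signs, which is false.

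We may now assume that $Y$ is normal. By (b), $Y$ has the approximation property. Hence, if $Y$ is smooth, then it is Oka. Suppose that $Y$ is singular, and let $U$, $L$, and $q$ be as before. Let $P$ be a closed cone over $L$ with vertex $o$, which we will replace by smaller cones as needed. We claim that for $0\leq c\leq\lfloor q/2\rfloor+1$, there is a continuous family of holomorphic maps $G_p$, $p\in P$, from a ball centred at $0$ in $\C^c$ to $U$, such that
\begin{enumerate}
\item  $G_o^{-1}(\Sigma)=\{0\}$;
\item  $p\mapsto G_p(0)$ is a homotopy equivalence from $P\setminus\{o\}$ to $U\setminus\Sigma$.
\end{enumerate}

For $c=0$, take the inclusion of $P$ into a slice. Suppose that the family has been constructed for some $c\leq q/2$. By Lemma \ref{l:semipurity}, we can apply Lemma \ref{l:realisation} with $s'=0$, $W=U$, and $\Lambda=\Q$. Note that $\mu(x_0)=0$. Let $K$ be a polynomially convex compact neighbourhood of $K_0$ near which all the maps $f_p$ are holomorphic, and let $\Delta\subset K$ be a $c$-disc as in (ii). By (b), there is a continuous family of holomorphic maps $F_p:X\to Y$, close to $f_p$ on $K$, with $F_p(x_0)=f_p(x_0)$.

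The set $F_o^{-1}(\Sigma)$ contains $x_0$ and misses $\partial\Delta$, so it meets $\Delta$ in a finite set. Hence its irreducible components through $x_0$ have codimension at least $c$. By \eqref{e:intersection} and the positivity of intersection numbers, none of them has codimension $c$. Thus there is a $(c+1)$-disc centred at $x_0$ that meets $F_o^{-1}(\Sigma)$ only at $x_0$. After shrinking this disc and $P$, the restrictions of the maps $F_p$ to it take values in $U$ and satisfy (1). They satisfy (2) by the formula in (iii), as we see by deforming the flow times to $0$. This proves the claim.

Now take $c=\lfloor q/2\rfloor+1$. Choose a $c$-disc $D$ centred at $0$ and an interior point $x_1\neq 0$ of $D$. Shrink $P$ so that $G_p(\partial D)\cap\Sigma=\varnothing$ and $G_p(x_1)$ stays in a coordinate ball in $U\setminus\Sigma$ for all $p\in P$. Identify $L$ with the base of the cone $P$, and consider the compact set
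\[ \Gamma=\{(p,x)\in L\times D:G_p(x)\in\Sigma\}. \]
Its projection to $L$ has finite fibres, so by Hurewicz's theorem on dimension-lowering maps, its covering dimension is at most $\dim L$. By Alexander duality,
\[ H_i(L\times D,(L\times D)\setminus\Gamma;\Q)\cong\check H^{\dim L+2c-i}(\Gamma,\Q)=0 \quad\textrm{for } i<2c. \]
Hence $H_i((L\times D)\setminus\Gamma,\Q)\to H_i(L\times D,\Q)$ is injective for $i\leq 2c-2$. In these degrees, the maps $p\mapsto(p,0)$ and $p\mapsto(p,x_1)$ from $L$ to $(L\times D)\setminus\Gamma$ therefore agree in homology. So do the maps $p\mapsto G_p(0)$ and $p\mapsto G_p(x_1)$ from $L$ to $U\setminus\Sigma$. The first is a homotopy equivalence and the second is null-homotopic. Since $2c-2\geq q-1$, we conclude that $H_i(L,\Q)=0$ for $0<i<q$. This contradicts Theorem \ref{t:local}.
\end{proof}

\begin{example}
For Gromov's cone $Y=\C^2/\{\pm1\}$, the quotient map $\C^2\to Y$ is a maximal transversal of degree $2$. The set $K_0$ in Lemma \ref{l:realisation} can be taken to be a real $4$-ball attached to $L=\R\P^3$ by the mapping cylinder of the double covering. The set $\Pi$ is contractible. The preimage of the vertex under a holomorphic approximant on $X$ would contain a cycle of codimension $2$ with odd intersection number with the mod $2$ cycle $K_0$. This is impossible because $K_0$ bounds in $X$.

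For the node $\{z_1z_2=z_3z_4\}\subset\C^4$, the link is $S^2\times S^3$. There is no map of nonzero degree from $S^5$ to the link, so the plane $z_1=z_3=0$ is a maximal transversal. Its class generates $H_3(L,\Z)$. Theorem \ref{t:local} says nothing about spaces with this singularity, but Theorem \ref{t:basic} applies to all of them.
\end{example}

We turn to Theorem \ref{t:positive} and adopt its notation. Write $E=(E_1,\ldots,E_r)$ and $\sigma=\operatorname{codim}_{\C^N}\Sigma$. Fix a linear subspace $V\subset\C^N$ of dimension $\sigma$ with $V\cap\Sigma=\{0\}$. The $r\times r$ minors of $dE$ are forms of degree $\delta$, and we have $e_j\leq\delta+1$ and $\sum e_j\leq 2\delta$. For a map $f$ into $Y$, let $J(f)$ be the ideal generated by the pullbacks of the minors. Its zero set is $f^{-1}(\Sigma)$. A bar denotes integral closure; we refer to \cite{HS2006} for the facts about reductions and multiplicities used below. A holomorphic map on a domain in an affine variety is \textit{Nash} if its components are algebraic over the field of rational functions.

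\begin{lemma}  \label{l:improvement}
Let $\Omega'\Subset\Omega$ be domains in a smooth affine variety of dimension $n$, and let $f:\Omega\to Y$ be a Nash map with $f(x_0)\in\Sigma$ for some $x_0\in\Omega'$. Then $f$ can be approximated uniformly on $\Omega'$ by Nash maps $f':\Omega'\to Y$ such that $\overline{J(f')}\supset\overline{J(f)}$ on $\Omega'$, with strict inclusion at $x_0$.
\end{lemma}

\begin{proof}
The normalisation of the Zariski closure of the graph of $f$ is an irreducible affine variety of dimension $n$. It contains $\Omega$ as an open set, and $f$ is regular on it. Let $A$ be its coordinate ring, and view $J=J(f)$ as an ideal of $A$. Let $Q=(Q_0,\ldots,Q_n)$ consist of $n+1$ general linear combinations of the minors, and let $\mathfrak q\subset J$ be the ideal generated by the components of $Q(f)$. Then $\overline{\mathfrak q}=\overline J$. Indeed, this is trivial if $J=0$, and otherwise the corresponding sections have no common zero on the blow-up of $J$.

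Let $\mathfrak p$ be a minimal prime over $J$ whose zero set contains $x_0$. Then $R=A_{\mathfrak p}$ is a regular local ring of some dimension $c\leq n$, and its residue field $\Bbbk$ is a function field in $n-c$ variables over $\C$. Let $\mathfrak b$ be the set of all $a\in R$ such that $\delta\,v(a)\geq v(J)$ for every valuation $v$ of the fraction field that is nonnegative on $R$. It is a proper ideal containing $JR$. Set $\ell=\len R/\mathfrak b$.

Suppose that $c\geq 1$, and write $e(\cdot)$ for the multiplicity of an ideal in $R$. Lech's inequality \cite{Lech1960} says that $e(\mathfrak b)\leq c!\,\ell$. Since $\mathfrak b^\delta\subset\overline{\mathfrak qR}$, we get $e(\mathfrak qR)\leq c!\,\delta^c\ell$. Now $\mathfrak qR$ contains a parameter ideal of the same multiplicity, so
\begin{equation}  \label{e:length}
\len R/\mathfrak qR\leq c!\,\delta^c\ell, \qquad \len R/\mathfrak q^2R\leq(c+1)!\,\delta^c\ell.
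\end{equation}
These inequalities also hold when $c=0$, for then $J=0$, $R$ is a field, and $\ell=1$.

We now look for a direction $g$ in which to move $f$. Choose a coefficient field $\Bbbk$ in the Artinian ring $R/\mathfrak q^2R$, and a $\Bbbk$-linear complement $R'$ to the image of $\mathfrak b$. The space $V\otimes_\C R'$, by which we mean the combinations of a fixed basis of $V$ with coefficients in $R'$, has dimension $\sigma\ell$ over $\Bbbk$. We impose on $g\in V\otimes_\C R'$ the conditions
\begin{equation}  \label{e:congruence}
E(f+tg)\equiv 0 \bmod\mathfrak q^2, \qquad Q(f+tg)\equiv Q(f) \bmod\mathfrak q,
\end{equation}
as polynomials in $t$. The coefficient of $t^i$ is homogeneous of degree $i$ in $g$, and the constant terms impose no condition. By \eqref{e:length}, this is a system of at most
\[ 2\delta\,(c+1)!\,\delta^c\ell+(n+1)\,\delta\,c!\,\delta^c\ell\leq 3\,(n+1)!\,\delta^{c+1}\ell \]
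homogeneous equations over $\Bbbk$, each of degree between $1$ and $\delta+1$. By the Tsen--Lang theorem \cite{Lang1952}, forms of degrees $d_1,d_2,\ldots$ over $\Bbbk$ have a nontrivial common zero if the number of variables exceeds $\sum d_i^{\,n-c}$. By the hypothesis on $\sigma$,
\[ \sigma\ell>3\,(n+1)!\,\delta^{c+1}(\delta+1)^{n-c}\,\ell, \]
so there is a nonzero solution. Lift it to $V\otimes R$ and multiply it by a suitable element of $A\setminus\mathfrak p$. We obtain $g\in V\otimes A$, not in $V\otimes\mathfrak b$, for which \eqref{e:congruence} holds in $A[t]$.

Next we correct $f+tg$ so that it maps into $Y$, following Tougeron \cite{Tougeron1972}. Write $z=f+tg$. By \eqref{e:congruence}, $Q(z)=(I+tM)Q(f)$ for a matrix $M$ over $A[t]$. Hence, on $\Omega'$ and for small $t$, the components of $Q(z)$ generate $\mathfrak q$, and
\[ E(z)=\sum_{a,b}Q_a(z)Q_b(z)\,c_{ab}, \]
where the $c_{ab}$ are Nash maps to $\C^r$ that tend to $0$ uniformly as $t\to 0$. By Cramer's rule, there are polynomial $N\times r$ matrices $C_b$ with $dE\cdot C_b=Q_bI$. Write
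\[ E(z+h)=E(z)+dE(z)h+B_{z,h}(h,h), \]
where $B_{z,h}$ is bilinear and depends polynomially on $z$ and $h$. Substituting $h=\sum Q_a(z)u_a$, with $u_a\in\C^N$, gives
\[ E(z+h)=\sum_aQ_a(z)\,dE(z)\Big[u_a+\sum_bC_b(z)\big(c_{ab}+B_{z,h}(u_a,u_b)\big)\Big]. \]
By the implicit function theorem, for small $t$ there are Nash maps $u_0,\ldots,u_n$ on $\Omega'$, tending to $0$ with $t$, that make all the brackets vanish. Then $f_t=z+h$ is a Nash map $\Omega'\to Y$ that tends to $f$. The components of $h$ lie in $\mathfrak q$. Also, $Q(f_t)$ is obtained from $Q(z)$ by applying a matrix close to the identity, so its components generate $\mathfrak q$. Therefore $\overline{J(f_t)}\supset\overline{\mathfrak q}=\overline J$ on $\Omega'$.

It remains to show that equality at $x_0$ can hold for only finitely many small $t$. Suppose it holds for infinitely many, and let $m$ be one of the minors. For these $t$, the germ of $m(f+tg)$ at $x_0$ lies in $\overline J$. Hence so does the coefficient $m(g)$ of $t^\delta$. By faithful flatness, $m(g)$ is integral over $J$ in the algebraic local ring at $x_0$, and thus in $R$. Moreover, $E_j(g)\in J^2$ by \eqref{e:congruence}.

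Let $v$ be a valuation that is nonnegative on $R$. Write $g=g_0\gamma$, where $g_0$ is a component of $g$ with the least value. The reduction of $\gamma$ is a nonzero point of $V$ over the residue field of $v$. Since $V\cap\Sigma=\{0\}$, the Nullstellensatz shows that either $v(m(\gamma))=0$ for some minor $m$, or $v(E_j(\gamma))=0$ for some $j$. In the first case $\delta\,v(g_0)\geq v(J)$. In the second case $e_j\,v(g_0)\geq 2v(J)$, which gives the same inequality because $e_j\leq 2\delta$. As $v$ is arbitrary, all the components of $g$ lie in $\mathfrak b$, contrary to the choice of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
(a)  The bound increases with $n$, so we may assume that the source has dimension $n$. By Stout's theorem \cite{Stout1984} (see also \cite{DLS1994}), we may take $K$ to be a holomorphically convex compact subset of a smooth affine variety. By Lempert's theorem \cite{Lempert1995}, a holomorphic map from a neighbourhood of such a set to an affine variety, singular or not, is a uniform limit on the set of Nash maps. So let $f$ be Nash on a neighbourhood $\Omega$ of $K$. Treating the finitely many components that meet $K$ separately, we may assume that $\Omega$ is connected. Fix a domain $\Omega_0$ with $K\subset\Omega_0\Subset\Omega$.

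As long as the image of $K$ meets $\Sigma$, apply Lemma \ref{l:improvement} at a point of $K$. We can do this with errors of arbitrarily small sum, on decreasing domains that contain $\overline\Omega_0$. The integral closures form an increasing sequence of coherent ideal sheaves on $\Omega_0$, and each inclusion is strict at some point of $K$. An increasing sequence of coherent ideal sheaves is stationary on every compact set, so the process stops. The last map takes $K$ into $Y\setminus\Sigma$.

(b)  We check that $Y_\reg=Y\setminus\Sigma$ is $n$-connected and Oka. It is a $\C^*$-bundle over a quasi-projective manifold $M\subset\P^{N-1}$. Take $V$ to be general. Then $Y\cap V$ is a complete intersection of dimension $\sigma-r$ with an isolated singularity, so $Y_\reg\cap V$ is $(\sigma-r-2)$-connected \cite{Hamm1971}. By the Lefschetz theorem for quasi-projective manifolds \cite[Part II, \S 1.2]{GM1988}, the pair $(M,M\cap\P V)$ is $(\sigma-r-1)$-connected. Hence $Y_\reg$ is $(\sigma-r-2)$-connected, and $\sigma-r-2\geq n$.

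For the Oka property, we use the following case of the main theorem of \cite{ADGWX2026}. A manifold $M$ is Oka if each $y\in M$ has a neighbourhood $W$ and holomorphic maps $h_i:W\times\C\to M$ with $h_i(\cdot,0)=\id_W$, such that the vectors $\partial_th_i(y,0)$ span $T_yM$. In our situation, a general linear space of dimension $\sigma-1$ through $y$ avoids $\P\Sigma$ and cuts $M$ in a smooth Fano complete intersection with ample normal bundle. The section is rationally connected, so it contains a very free rational curve $u$ with $u(0)=y$ \cite[IV.3 and V.2]{Kollar1996}. Then $u^*TM$ is ample. Hence the space of maps $\P^1\to M$ is smooth at $u$, and the map to $TM$ given by the derivative at $0$ is a submersion there. Choose local vector fields whose values at $y$ are close to $u'(0)$ and span $T_yM$. Composing them with a local section of the submersion gives the maps $h_i$. Thus $M$ is Oka, and so is the $\C^*$-bundle $Y_\reg$ \cite[Theorem 5.6.5]{Forstneric2017}.

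Now let $\dim X\leq n$, and let $f:X\to Y$ be continuous and holomorphic near $K$. Choose a regular sublevel set $K'\supset K$ of a strictly plurisubharmonic Morse exhaustion of $X$, such that $f$ is holomorphic near $K'$. By (a), $f$ can be approximated on $K'$ by a holomorphic map into $Y_\reg$. This map extends continuously to a map $X\to Y_\reg$, since, up to homotopy, $X$ is obtained from $K'$ by attaching cells of dimension at most $n$. As $Y_\reg$ is Oka, we get a holomorphic map $F:X\to Y_\reg$ close to $f$ on $K$. Finally, $Y$ is contractible and hence an absolute retract, so a small homotopy between $f$ and $F$ on $K$ extends to a homotopy between them on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:contractible}]
A contractible complex space is an absolute retract. As at the end of the previous proof, the approximation property then implies the Oka property with approximation. Now apply Lemma \ref{l:interpolation} and Theorem \ref{t:basic}.
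\end{proof}

\end{document}
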